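\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prp}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A basis theorem for identities of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hilbert basis theorem for polynomial identities of vector fields in any number of variables over a field of characteristic zero. For every $n$, every system of Lie identities has a finite subsystem that implies it in all Lie algebras of derivations spanning an $n$-generated module. The underlying commutative algebra is arbitrary and may have nilpotent elements. We deduce this from a theorem on subalgebras with an $n$-generated quotient, and we obtain the same conclusion for weak identities. Finally, we show that the Specht problem for Lie algebras is equivalent to its two-variable case.
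\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a unital commutative associative algebra over a field $\F$ of characteristic zero. We say that a Lie $\F$-subalgebra $\g\subseteq\Der A$ has {\it rank at most $n$} if the $A$-module
\[
A\g\subseteq \Der A
\]
is generated by $n$ elements. No finiteness condition is imposed on $A$ or on $\g$.

The basic example is the Witt algebra $W_n=\Der\F[t_1,\ldots,t_n]$. All its subalgebras have rank at most $n$, since they act on the field $\F(t_1,\ldots,t_n)$. So do all transitive Lie algebras of formal vector fields in $n$ variables with coefficients in any commutative $\F$-algebra.

The Specht problem asks whether every system of identities follows from a finite subsystem. In characteristic zero the answer is positive for associative algebras, by Kemer \cite{Kemer}, and for Novikov algebras, by Dotsenko, Ismailov and Umirbaev \cite{DIU}. For Lie algebras the problem is open \cite[Problem~8.9]{Drensky}. Iltyakov \cite{Iltyakov} solved it for the variety generated by any finitely generated Lie algebra whose adjoint algebra is PI. This includes the finite-dimensional algebras, but not the algebras $W_n$.

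In their study of operations derived from the Novikov product, Dzhumadil'daev and Ismailov \cite{DI} recall several old problems on the commutator, that is, on $W_1$. Two of them have since been solved. Criteria for Lie elements of a free Novikov algebra were found by Mashurov and Sartayev \cite{MS} and by Dotsenko, Mashurov and Sartayev \cite{DMS}. Dotsenko, Petukhov, Wang and Zhang \cite{DPWZ} proved that the identities of $W_1$ follow from the standard identity of degree five, and that its weak identities follow from the standard identity of degree three. They report an independent proof of the first statement by Hao and Chen. For $n\geq2$ the standard identity is not a basis, by a result of Zaicev quoted in \cite{DPWZ}. The closest finiteness theorem we know in all dimensions is the Noetherian property of tensor products of modules of tensor fields, due to Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. It concerns a fixed number of tensor factors, whereas the degrees in a system of identities are unbounded.

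In this paper, we treat all dimensions and all systems of identities. We prove that {\it for every set $S$ of Lie polynomials and every $n$ there is a finite subset $S_0\subseteq S$ such that every Lie algebra of rank at most $n$ satisfying $S_0$ satisfies $S$}. In particular, this applies to Lie algebras of smooth vector fields on $n$-dimensional manifolds. The main result, Theorem~\ref{main}, is stronger and does not mention derivations. If $\h$ is a subalgebra of a Lie $A$-algebra $\g$ and the module $\g/\h$ is generated by $n$ elements, then $\h$ contains the values of $S$ as soon as it contains the values of $S_0$.

This is a basis theorem relative to the algebras of bounded rank. It does not show that $S$ follows from $S_0$ in every Lie algebra, and we have not been able to decide whether $W_n$, $n\geq2$, is finitely based in that absolute sense.

The result may be compared with the Ritt--Raudenbush theorem \cite{Kolchin}, which gives the ascending chain condition for radical differential ideals in finitely many unknowns. Here the number of unknowns is unbounded and no radicals are taken. The first difficulty is removed by a generating function in one more coordinate, in the spirit of Shirshov's embedding of countably generated Lie algebras into two-generated ones \cite{Shirshov}. The second is the essential one, because the chain condition fails for arbitrary differential ideals. We show that the substitution $v\mapsto(\ad u)^jv$, corrected by an infinitesimal change of coordinates, acts on Taylor coefficients as a shift up to terms of higher degree. Invariance under these shifts restores the chain condition. The relation between identities of vector fields and subalgebras of finite codimension goes back to Razmyslov \cite{Razmyslov}; for codimension one it is central in \cite{DPWZ}.

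The plan is the following. Section~2 introduces generic vector fields and shows that they describe every subalgebra with a finitely generated quotient. Section~3 contains the chain condition for shift-invariant submodules. The main theorem is proved in Section~4. In Section~5 we apply it to identities and weak identities of derivations, and give two examples that mark its limits. Section~6 reduces the absolute Specht problem to two variables.

\section{Generic vector fields and subalgebras}

Throughout, $\F$ has characteristic zero and $A$ is a unital commutative associative $\F$-algebra. Fix $N,m\geq1$, and let
\[
L=Lie\langle y_1,\ldots,y_N,z_1,\ldots,z_m\rangle
\]
be the free Lie algebra over $\F$. The {\it length} of a Lie monomial is the number of its letters.

Let $P$ be the polynomial algebra over $\F$ in the variables
\[
y^a_{b,\alpha}\quad(|\alpha|\geq1),\qquad z^a_{i,\alpha}\quad(|\alpha|\geq0),
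\]
where $1\leq a,b\leq N$, $1\leq i\leq m$ and $\alpha\in\mathbb{Z}_{\geq0}^N$. We call $|\alpha|$ the {\it order} of the variable, write $\epsilon_1,\ldots,\epsilon_N$ for the unit multi-indices, and denote by $\m$ the ideal generated by all the variables. Put $\partial_a=\partial/\partial t_a$ and consider the formal vector fields
\[
Y_b=\partial_b+\varphi_b,\qquad
\varphi_b=\sum_{a,\ |\alpha|\geq1}y^a_{b,\alpha}\frac{t^\alpha}{\alpha!}\partial_a,\qquad
Z_i=\sum_{a,\ \alpha}z^a_{i,\alpha}\frac{t^\alpha}{\alpha!}\partial_a
\]
with coefficients in $P$. For $f\in L$, let $\widehat f$ be its value at these fields, and let
\[
e(f)=(e(f)^1,\ldots,e(f)^N)\in P^N
\]
be the value of $\widehat f$ at $t=0$. We identify $P^N$ with the space of constant vector fields.

If $f$ is a monomial of length $k$, then each $e(f)^a$ is a linear combination of products of Taylor coefficients, one for each letter, of total order $k-1$. Assign {\it weight} $|\alpha|$ to $y^a_{b,\alpha}$ and $|\alpha|+1$ to $z^a_{i,\alpha}$, and assign weight $1$ to $y_b$ and $2$ to $z_i$. Then $e$ lowers the weight by one, and the weight components of $P$ are finite-dimensional.

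For $u=\sum c_by_b$ with $c_b\in\F$, put $\partial_u=\sum c_b\partial_b$ and $\varphi_u=\sum c_b\varphi_b$. For such elements $u_1,\ldots,u_j$, $j\geq1$, induction on $j$ gives the following congruences modulo $\m^2$:
\begin{equation}\label{linear}
\begin{aligned}
(\ad \widehat u_1)\cdots(\ad \widehat u_j)Z_i&\equiv\partial_{u_1}\cdots\partial_{u_j}Z_i,\\
(\ad \widehat u_1)\cdots(\ad \widehat u_j)Y_b&\equiv\partial_{u_1}\cdots\partial_{u_{j-1}}
\bigl(\partial_{u_j}\varphi_b-\partial_b\varphi_{u_j}\bigr).
\end{aligned}
\end{equation}

The next lemma is a form of the realization theorem of Guillemin and Sternberg \cite{GS} and Blattner \cite{Blattner}. We prove it in full because the quotient module need not be free.

\begin{lemma}\label{realization}
Let $\g$ be a Lie algebra over $A$, let $\h$ be an $A$-subalgebra, and let $\pi:L\to\g$ be a homomorphism over $\F$. Suppose that all $\pi(z_i)$ lie in $\h$ and that the classes of $\pi(y_1),\ldots,\pi(y_N)$ generate the $A$-module $\g/\h$. Then there is an $\F$-algebra homomorphism $\theta:P\to A$ such that
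\[
\pi(f)\equiv\sum_{a=1}^N\theta(e(f)^a)\,\pi(y_a)\pmod{\h}\qquad\text{for all }f\in L.
\]
\end{lemma}

\begin{proof}
For any $\theta$, let $r(f)\in\g/\h$ be the left side minus the right side. We extend $\pi$, $r$ and the homomorphism $f\mapsto\theta(\widehat f\,)$ to $A\otimes L$ by $A$-linearity. If $f$ has length at most $j$, then $r(f)$ depends only on the values of $\theta$ on the variables of order less than $j$.

Send the variables of order zero to $0$. Then $r$ vanishes in length one. Let $j\geq1$, and assume that the values on the variables of order less than $j$ have been chosen so that $r$ vanishes in lengths at most $j$. We choose the values in order $j$ so that $r$ vanishes in length $j+1$. Let $\n$ be the ideal of $L$ spanned by $z_1,\ldots,z_m$ and $[L,L]$.

\smallskip
\textbf{Step 1: the elements of $[\n,\n]$.}
For $f\in\n$ homogeneous of length at most $j$, put $f_0=\sum_a\theta(e(f)^a)y_a$. Note that $f_0=0$ if $f$ has length one. The element $f-f_0$ is mapped into $\h$ by $\pi$, and its vector field vanishes at $t=0$. Both properties are preserved by the bracket. Hence, if $f,g\in\n$ are homogeneous and their lengths add up to $j+1$, then
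\[
r([f-f_0,g-g_0])=0.
\]
The difference
\[
[f,g]-[f-f_0,g-g_0]=[f_0,g]+[f,g_0]-[f_0,g_0]
\]
involves only lengths at most $j$. Thus $r([f,g])=0$, whatever the values of $\theta$ in orders at least $j$ are.

\smallskip
\textbf{Step 2: the remaining elements.}
The operators $\ad y_a$ commute on $\n/[\n,\n]$, and this module is generated by the $z_i$ and the $[y_a,y_b]$. The Jacobi identity allows us to move the smallest index into the innermost bracket. Therefore, modulo $[\n,\n]$, the elements of length $j+1$ are spanned by the monomials
\[
(\ad y_{a_1})\cdots(\ad y_{a_j})z_i,\qquad
(\ad y_{a_1})\cdots(\ad y_{a_j})y_b\quad(a_j<b),
\]
where $a_1\geq\cdots\geq a_j$. Put $\alpha=\epsilon_{a_1}+\cdots+\epsilon_{a_j}$. Attach the $N$ variables $z^a_{i,\alpha}$ to the first monomial and the $N$ variables $y^a_{b,\alpha}$ to the second. Different monomials receive disjoint sets of variables. Send all the other variables of order $j$ to $0$.

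Let $f$ be one of these monomials. In $e(f)^a$, a variable of order $j$ can be multiplied only by Taylor coefficients of order zero, which are constants or are killed by $\theta$. So its contribution can be read from \eqref{linear}. The variables of order $j$ contribute
\[
z^a_{i,\alpha}\qquad\text{or}\qquad y^a_{b,\alpha}-y^a_{a_j,\beta},\quad \beta=\alpha-\epsilon_{a_j}+\epsilon_b.
\]
All the indices occurring in $\beta$ are at least $a_j$, so $y^a_{a_j,\beta}$ is not attached to any monomial. Consequently, $\theta(e(f)^a)$ is the value of the $a$-th variable attached to $f$ plus an element of $A$ that is already determined. Since the $\pi(y_a)$ generate $\g/\h$, we can choose these values so that $r(f)=0$, independently for all $f$. This completes the induction.
\end{proof}

\section{A chain condition for symmetric algebras}

Let $R=\F[\xi_1,\ldots,\xi_N]$, let $E$ be a finitely generated $R$-module, and let $\Sym E$ be its symmetric algebra over $\F$. For $p\in R$, denote by $d_p$ the derivation of $\Sym E$ that extends multiplication by $p$ on $E$. It acts on $(\Sym E)^l$ componentwise.

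The following lemma is a variant of Cohen's theorem \cite{Cohen}. The passage between symmetric and tensor powers by averaging follows an idea of Sam \cite{Sam}.

\begin{lemma}\label{chain}
The graded $\Sym E$-submodules of $(\Sym E)^l$ that are invariant under all $d_p$, $p\in R$, satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
Taking preimages under a surjection $R^q\to E$, we may assume that $E=R^q$. The space $M_k=E^{\otimes k}\otimes\F^l$ is a module over $R^{\otimes k}$ and over the symmetric group $\mathfrak S_k$. Let $\mu:M_k\to(\Sym^kE)^l$ be the multiplication map. For a submodule $I=\bigoplus I_k$ as in the statement, put
\[
\widetilde I_k=\{\,w\in M_k\mid \mu(R^{\otimes k}w)\subseteq I_k\,\}.
\]
This is an $R^{\otimes k}$-submodule. Inserting an element of $E$ as a new tensor factor, in any position, maps $\widetilde I_k$ into $\widetilde I_{k+1}$.

We first show that $\mu(\widetilde I_k)=I_k$. For $p\in R$, let $p_{(i)}\in R^{\otimes k}$ be $p$ placed in the $i$-th factor. The $\mathfrak S_k$-invariants of $R^{\otimes k}$ are spanned by the products $p_{(1)}\cdots p_{(k)}$. By Newton's formulas, they are generated as an algebra by the sums $\sum_ip_{(i)}$, $p\in R$. Moreover,
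\[
\mu\Bigl(\sum_ip_{(i)}w\Bigr)=d_p\,\mu(w).
\]
Every element of $I_k$ has the form $\mu(w)$ with $w$ invariant under $\mathfrak S_k$. If $\rho\in R^{\otimes k}$ and $\overline\rho$ is its average over $\mathfrak S_k$, then $\mu(\rho w)=\mu(\overline\rho w)\in I_k$. Hence $w\in\widetilde I_k$, as required.

It remains to prove the chain condition for the families $(\widetilde I_k)$. The monomials of $E$ form the alphabet $\mathcal A=\mathbb{Z}_{\geq0}^N\times\{1,\ldots,q\}$. A monomial of $M_k$ is a pair consisting of a word of length $k$ in $\mathcal A$ and an index in $\{1,\ldots,l\}$. Fix a monomial well-order on $\mathcal A$. Compare the monomials of $M_k$ lexicographically by their words, and then by their indices. This is a well-order. It is preserved when the letter in a fixed position is multiplied by a fixed monomial of $R$, and when a fixed letter is inserted in a fixed position. Hence the set of leading monomials of nonzero elements of all the $\widetilde I_k$ is closed under these two operations.

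By Dickson's lemma, divisibility is a well-quasi-order on $\mathcal A$. Higman's lemma \cite{Higman} states that the words in a well-quasi-ordered alphabet are well-quasi-ordered by insertion and enlargement of letters. So every ascending chain of sets closed under our two operations stabilizes. Finally, nested subspaces of $M_k$ with the same leading monomials are equal.
\end{proof}

\section{A basis theorem for Lie identities}

We keep the notation of Section~2. For $u=\sum c_by_b$ with $c_b\in\F$ and for $j\geq1$, let $D_{u,j}$ be the derivation of $L$ that sends each free generator $v$ to $(\ad u)^jv$. We call a subspace $U\subseteq L$ {\it admissible} if it is graded by weight and invariant under all $D_{u,j}$. Let $M(U)$ be the $P$-submodule of $P^N$ generated by $e(U)$.

\begin{prp}\label{acc}
The submodules $M(U)$, where $U$ is admissible, satisfy the ascending chain condition.
\end{prp}

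\begin{proof}
Let $E$ be the linear span of the variables of $P$, so that $P=\Sym E$. The rules
\[
\xi_c\,y^a_{b,\alpha}=y^a_{b,\alpha+\epsilon_c},\qquad
\xi_c\,z^a_{i,\alpha}=z^a_{i,\alpha+\epsilon_c}
\]
make $E$ a finitely generated $R$-module. In this proof, degree means the usual degree in $P$. Fix $u=\sum c_by_b$ and $j\geq1$, and put $D=D_{u,j}$.

\smallskip
\textbf{Step 1: an operator preserving $M(U)$.}
Define the formal vector field
\[
\eta=-\sum_{b=1}^Nt_b\,e(Dy_b)+\bigl(\partial_u^{\,j-1}\varphi_u\bigr)_{\geq2},
\]
where the subscript means that the constant and linear terms in $t$ are omitted. Its coefficients lie in $\m$. Since $\eta(0)=0$, we have
\[
[\eta,Y_b](0)=-(\partial_b\eta)(0)=e(Dy_b).
\]
Thus $\widehat{Dy_b}-[\eta,Y_b]$ has no constant term. Hence there is a unique derivation $\delta$ of $P$ whose action on the coefficients of the generic fields is given by
\begin{equation}\label{delta}
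\delta Y_b=\widehat{Dy_b}-[\eta,Y_b],\qquad \delta Z_i=\widehat{Dz_i}-[\eta,Z_i].
\end{equation}
By the Leibniz rule and the Jacobi identity,
\[
\delta\widehat f=\widehat{Df}-[\eta,\widehat f\,]\qquad\text{for all }f\in L.
\]
Define an operator on $P^N$ by
\[
\nabla w=\delta w-\sum_{b=1}^Nw^b(\partial_b\eta)(0).
\]
Setting $t=0$ in the preceding formula gives $\nabla e(f)=e(Df)$. Also $\nabla(gw)=\delta(g)w+g\nabla w$ for $g\in P$. Therefore $\nabla$ preserves $M(U)$ for every admissible $U$.

\smallskip
\textbf{Step 2: the lowest term of $\nabla$.}
By \eqref{linear} and \eqref{delta}, modulo $\m^2$ we have
\[
\delta Z_i\equiv\partial_u^{\,j}Z_i,\qquad
\delta\varphi_b\equiv\partial_u^{\,j}\varphi_b-\partial_b\partial_u^{\,j-1}\varphi_u+\partial_b\eta.
\]
By the choice of $\eta$, the last two terms cancel in all Taylor coefficients of positive order. These are the only coefficients of $\varphi_b$. So on $E$ the derivation $\delta$ agrees modulo $\m^2$ with multiplication by
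\[
p=(c_1\xi_1+\cdots+c_N\xi_N)^j.
\]
Since $(\partial_b\eta)(0)$ has entries in $\m$, it follows that
\begin{equation}\label{lowest}
\nabla=d_p+(\text{terms that raise the degree}).
\end{equation}

\smallskip
\textbf{Step 3: passage to lowest forms.}
Let $\gr M(U)$ be the span of the lowest-degree components of the elements of $M(U)$. It is a graded submodule of $P^N$, and by \eqref{lowest} it is invariant under $d_p$. The positive powers of linear forms, together with $1$, span $R$, and $d_1$ multiplies a homogeneous element by its degree. Hence $\gr M(U)$ is invariant under all $d_p$, $p\in R$.

Consider an ascending chain $M(U_1)\subseteq M(U_2)\subseteq\cdots$. By Lemma~\ref{chain}, the chain of the modules $\gr M(U_i)$ stabilizes. Each $M(U_i)$ is graded by weight, and its weight components have the same finite dimensions as those of $\gr M(U_i)$. Therefore the original chain stabilizes too.
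\end{proof}

For a set $S$ of Lie polynomials over $\F$, denote by $S(\g)$ the set of their values on a Lie algebra $\g$.

\begin{theorem}[basis theorem]\label{main}
For every set $S$ of Lie polynomials and every $n\geq1$ there is a finite subset $S_0\subseteq S$ with the following property. Let $A$ be any unital commutative associative $\F$-algebra, let $\g$ be a Lie algebra over $A$, and let $\h$ be an $A$-subalgebra such that the $A$-module $\g/\h$ is generated by $n$ elements. Then
\[
S_0(\g)\subseteq\h\quad\Longrightarrow\quad S(\g)\subseteq\h.
\]
\end{theorem}

\begin{proof}
In characteristic zero, the values of a polynomial lie in a given subspace if and only if the same holds for the complete linearizations of its multihomogeneous components. So we may assume that $S$ consists of multilinear polynomials.

Take $N=n+1$ and $m=1$. Let $\kk$ be the ideal of $L$ spanned by $[L,L]$ and by all the free generators except $y_N$. For $S'\subseteq S$, let $U(S')$ be the linear span of $S'(\kk)$. The ideal $\kk$ is graded by weight and invariant under the derivations $D_{u,j}$. Hence $U(S')$ is admissible. By Proposition~\ref{acc}, there is a finite subset $S_0\subseteq S$ with
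\begin{equation}\label{equal}
M(U(S_0))=M(U(S)).
\end{equation}

Let $\g$ and $\h$ be as in the statement, with $S_0(\g)\subseteq\h$. Take $f(x_1,\ldots,x_k)\in S$ and $g_1,\ldots,g_k\in\g$. Introduce a variable $s$ and the Lie $A$-algebras
\[
\widetilde\g=A\partial_s\ltimes\g[s],\qquad
\widetilde\h=\{\,g\in\g[s]\mid g(0)\in\h\,\}.
\]
Choose $v_1,\ldots,v_n\in\g$ whose classes generate $\g/\h$, and define $\pi:L\to\widetilde\g$ by
\[
\pi(y_b)=v_b\quad(b\leq n),\qquad \pi(y_N)=\partial_s,\qquad
\pi(z_1)=\sum_{i=1}^kg_i\frac{s^i}{i!}.
\]
Since $\widetilde\g/\widetilde\h\cong A\oplus\g/\h$ and $\pi(z_1)\in\widetilde\h$, Lemma~\ref{realization} applies and gives $\theta:P\to A$. The set
\[
K=\Bigl\{\,w\in P^N\Bigm|\sum_a\theta(w^a)\pi(y_a)\in\widetilde\h\,\Bigr\}
\]
is a $P$-submodule, and for $g\in L$ we have $e(g)\in K$ if and only if $\pi(g)\in\widetilde\h$.

We have $\pi(\kk)\subseteq\g[s]$, and evaluation at $s=0$ is a homomorphism $\g[s]\to\g$. Hence $\pi(U(S_0))\subseteq\widetilde\h$, that is, $M(U(S_0))\subseteq K$. By \eqref{equal}, we obtain $\pi(U(S))\subseteq\widetilde\h$. The element
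\[
f\bigl((\ad y_N)z_1,(\ad y_N)^2z_1,\ldots,(\ad y_N)^kz_1\bigr)
\]
belongs to $U(S)$, and its image under $\pi$ takes the value $f(g_1,\ldots,g_k)$ at $s=0$. Thus $f(g_1,\ldots,g_k)\in\h$.
\end{proof}

\begin{remark}
One finite subset $S_0$ works for all $n$ if and only if $S$ follows from $S_0$ in every Lie algebra. Indeed, if an identity does not follow from $S_0$, then it fails in a finite-dimensional nilpotent algebra satisfying $S_0$, and we may take $\h=0$. So the dependence of $S_0$ on $n$ is exactly what separates Theorem~\ref{main} from a positive solution of the Specht problem.
\end{remark}

\section{Identities of Lie algebras of derivations}

Let $\g\subseteq\Der A$. An associative polynomial is a {\it weak identity} of $\g$ if it gives the zero operator on $A$ whenever its variables are replaced by elements of $\g$. We regard $\Der A\oplus A$ as the Lie algebra of differential operators of order at most one on $A$.

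\begin{lemma}\label{kernel}
Let $\mathfrak d$ be a Lie $\F$-subalgebra of $\Der A\oplus A$, and equip $A\otimes\mathfrak d$ with the $A$-bilinear bracket. Then the kernel of the multiplication map $A\otimes\mathfrak d\to A\mathfrak d$ is an $A$-subalgebra.
\end{lemma}

\begin{proof}
For $X=\sum a_iX_i$ and $X'=\sum b_jX'_j$ with $X_i,X'_j\in\mathfrak d$, we have
\[
\sum_{i,j}a_ib_j[X_i,X'_j]=[X,X']-\sum_j[X,b_j]X'_j+\sum_i[X',a_i]X_i.
\]
The right side vanishes when $X=X'=0$.
\end{proof}

\begin{theorem}\label{derivations}
Let $n\geq1$.

{\bf a.} Every set $S$ of Lie polynomials has a finite subset $S_0$ such that every Lie algebra of rank at most $n$ with the identities $S_0$ has the identities $S$.

{\bf b.} Every set $S$ of associative polynomials has a finite subset $S_0$ such that every $\g\subseteq\Der A$ of rank at most $n$ with the weak identities $S_0$ has the weak identities $S$.

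In both cases $S_0$ does not depend on $A$.
\end{theorem}

\begin{proof}
We may assume that the polynomials are multilinear.

{\bf a.} Take $S_0$ from Theorem~\ref{main}. If $\g$ satisfies $S_0$, then so does $A\otimes\g$. By Lemma~\ref{kernel}, the theorem applies to the kernel $\h$ of $A\otimes\g\to A\g$. Hence $1\otimes S(\g)\subseteq\h$, which means that $\g$ satisfies $S$.

{\bf b.} We repeat the proof of Theorem~\ref{main} with $N=n+2$ and $m=2$, defining $\kk$ as before. For $S'\subseteq S$, let $U(S')$ be spanned by the elements
\[
f(\ad w_1,\ldots,\ad w_k)w,
\]
where $f\in S'$, $w_i\in\kk$, and $w$ lies in the ideal of $L$ generated by $z_2$. This ideal is graded and invariant under the $D_{u,j}$, so $U(S')$ is admissible. Choose a finite $S_0$ satisfying \eqref{equal}.

Suppose that $\g$ has the weak identities $S_0$. Put $\g_1=A\otimes(\g\oplus A)$, and let $\h_1$ be the kernel of its map onto $A\g\oplus A$. The quotient is generated by $n+1$ elements. Given $f\in S$, $g_1,\ldots,g_k\in\g$ and $a\in A$, construct $\widetilde\g_1$, $\widetilde\h_1$ and $\pi$ as in Theorem~\ref{main}, using the elements $1\otimes g_i$, and put $\pi(z_2)=(1\otimes a)s$.

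The subspace $A\otimes A$ is an abelian ideal of $\g_1$, and $\pi$ maps the ideal generated by $z_2$ into $(A\otimes A)[s]$. By multilinearity, $\pi(U(S_0))=0$. Lemma~\ref{realization} and \eqref{equal} then give $\pi(U(S))\subseteq\widetilde\h_1$. Take $w_i=(\ad y_N)^iz_1$ and $w=[y_N,z_2]$, and set $s=0$. We obtain
\[
1\otimes f(g_1,\ldots,g_k)(a)\in\h_1,
\]
that is, $f(g_1,\ldots,g_k)(a)=0$.
\end{proof}

\begin{corollary}
For every $n$, the varieties generated by classes of Lie algebras of rank at most $n$ satisfy the descending chain condition.
\end{corollary}

\begin{proof}
Let $S$ be the union of the ideals of identities of the varieties in a descending chain. Some variety of the chain satisfies $S_0$. Its generators then satisfy $S$, so the chain is constant from that point on.
\end{proof}

\begin{corollary}
Let $\F=\mathbb{R}$. For every $n$, every system of identities, or of weak identities, is equivalent to a finite subsystem on the class of all Lie algebras of smooth vector fields on $n$-dimensional manifolds.
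\end{corollary}

\begin{proof}
The dimension of the space of values of $\g$ at a point is locally constant on a dense open set. On a small neighbourhood $O$ of a point of this set, the restrictions of the fields from $\g$ span a free $C^\infty(O)$-module of rank at most $n$. Theorem~\ref{derivations} applies to these restrictions, and a smooth field or function that vanishes on a dense set is zero.
\end{proof}

The next two examples use the differential polynomial algebra with one derivation $D$ and its Novikov product $a\cdot b=a'b$. Any commutative differential algebra $B$, with the bracket $[a,b]=ab'-a'b$, embeds into $\Der B[t]$ by $a\mapsto a(D+\partial_t)$. A Lie subalgebra of $B$ that contains an invertible element has rank at most one.

\begin{example}\label{relations}
Theorem~\ref{derivations} fails for relations between fixed elements, already in rank one. Put
\[
r_i(x,y)=[(\ad x)^iy,(\ad x)^{i+1}y],\qquad
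\rho_i(z)=z^{(i)}z^{(i+2)}-(z^{(i+1)})^2,
\]
so that $r_i(1,z)=\rho_i(z)$ in $\F\{z\}$. Fix $j$, and let $I$ be the differential ideal generated by the $\rho_i$ with $i\neq j$. Its quadratic part is spanned by the elements $D^l\rho_i$, $i\neq j$. Consider the linear functional that sends $z^{(a)}z^{(b)}$ to $(-1)^a$ if $a+b=2j+2$, and to $0$ otherwise. It vanishes on all these elements and takes the value $2(-1)^j$ on $\rho_j$. Hence the pair $(1,z)$ in $\F\{z\}/I$ satisfies all the relations $r_i$ except $r_j$.
\end{example}

\begin{example}
Theorem~\ref{derivations} also fails for identities if one more Novikov operation is added to the commutator. Let
\[
\tau(a,b,c)=\tfrac13(a'b'c+a'bc'+ab'c')
\]
be the linearization of $x\cdot(x\cdot x)$, and put $f_i(x)=r_i(x,\tau(x,x,x))$. Let $G$ be the subspace of $C=\F\{x\}[x^{-1}]$ generated by $x$ under the bracket and $\tau$, and let $J$ be the ideal of $C$ generated by $x',x'',\ldots$. Then $G\subseteq\F x+J^2$.

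Take $v\in\lambda x+J^2$. We have $\tau(v,v,v)\equiv\lambda^3x(x')^2$ modulo $J^3$, and $\ad v$ acts on $J^k/J^{k+1}$ as $\lambda xD$, where $D$ is linear over $\F[x^{\pm1}]$. Therefore
\[
f_i(v)\equiv\lambda^{2i+7}x^{2i+3}\rho_i\bigl((x')^2\bigr)\pmod{J^5}.
\]
Fix $j$, and let $I$ be the sum of $J^5$ and the differential ideal generated by the $\rho_i((x')^2)$ with $i\neq j$. Modulo $J^5$, it is spanned over $\F[x^{\pm1}]$ by the derivatives of these elements. The differential homomorphism $z\mapsto(x')^2$ is injective, so Example~\ref{relations} gives $f_j(x)\notin I$. Thus the image of $G$ in $C/I$ has rank at most one and satisfies all the identities $f_i$ except $f_j$.
\end{example}

\section{Identities in two variables}

The generating function used in Theorem~\ref{main} also gives information on the absolute problem. An ideal of a relatively free algebra is a {\it $T$-ideal} if it is invariant under all endomorphisms.

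\begin{theorem}
{\bf a.} All varieties of Lie algebras over $\F$ are finitely based if and only if the $T$-ideals of $Lie\langle x,y\rangle$ satisfy the ascending chain condition.

{\bf b.} If the $T$-ideals of the two-generated free algebra of the variety generated by $W_{n+2}$ satisfy the ascending chain condition, then the subvarieties of the variety generated by $W_n$ satisfy the descending chain condition.
\end{theorem}

\begin{proof}
Let $H$ be the commutator ideal of $Lie\langle x,y\rangle$. Lazard elimination \cite[Chapter~0]{Reutenauer} says that, in a free Lie algebra, the ideal generated by all the free generators $v$ other than $u$ is freely generated by the elements $(\ad u)^iv$. Eliminating first $x$ and then $y$, we see that $H$ is freely generated by
\[
w_{ij}=(\ad y)^j(\ad x)^{i+1}y,\qquad i,j\geq0.
\]
Let $T$ be a $T$-ideal of the free Lie algebra of countable rank. Its verbal ideal $T(H)$ is invariant under the derivations and the endomorphisms of $H$, so it is a $T$-ideal of $Lie\langle x,y\rangle$. Since $H$ is free of countable rank, the map $T\mapsto T(H)$ preserves strict inclusions. Conversely, a $T$-ideal of $Lie\langle x,y\rangle$ is recovered from the $T$-ideal that it generates in countable rank by setting the other generators equal to zero. This proves {\bf a}.

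For {\bf b}, let $T_n$ be the ideal of identities of $W_n$. It suffices to show that every identity $f(x,y)$ of $W_{n+2}$ lies in $T_n(H)$. Such an identity has no linear part, so $f=g(w_{ij})$ for some Lie polynomial $g$. Take any $v_{ij}\in W_n$, almost all zero, and let $s_1,s_2$ be the two additional coordinates. Substitute
\[
x=\partial_{s_1},\qquad y=\partial_{s_2}+v,\qquad
v=\sum_{i,j}v_{ij}\frac{s_1^{i+1}s_2^j}{(i+1)!\,j!}.
\]
Then $(\ad x)^{i+1}y=\partial_{s_1}^{i+1}v$ lies in $W_n[s_1,s_2]$. Since $v$ vanishes at $s_1=0$, the operator $\ad y$ acts on this algebra as $\partial_{s_2}$ modulo $s_1$. Hence $w_{ij}$ takes the value $v_{ij}$ at $s_1=s_2=0$. It follows that $g(v_{ij})=0$, so $g\in T_n$ and $f\in T_n(H)$.
\end{proof}

\end{document}
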